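\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{C^{-1}}
\newcommand{\zL}{z^{(L)}}
\newcommand{\zR}{z^{(R)}}
\newcommand{\zI}{z^{(I)}}
\newcommand{\zO}{z^{(O)}}
\newcommand{\ket}[1]{\lvert #1\rangle}

\title[FPL polynomials at negative values: a short proof]{Fully Packed Loop polynomials at negative values: a short proof of the decomposition formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of Fully Packed Loop configurations whose matching is a fixed one surrounded by $t$ nested arches is a polynomial in $t$. Fonseca proved that at small negative integers these polynomials either vanish or factor, as he had conjectured with Nadeau.

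We give a short proof of this theorem, for every loop weight and in its multivariate form. The value at $t=-p$ turns out to be an ordinary component of the qKZ solution, with $p$ nested arches \emph{added}, taken at shifted spectral parameters. The factorization then follows from the basic relations of that solution. The same argument shows that $-p$ is a root with at least the conjectured multiplicity.
\end{abstract}

\maketitle

\section*{Introduction}

A Fully Packed Loop (FPL) configuration joins its boundary points according to a noncrossing matching $\pi$. Razumov and Stroganov~\cite{RS} predicted that the numbers $A_\pi$ of such configurations form the groundstate of the $O(1)$ Loop model, and Cantini and Sportiello~\cite{CS} confirmed it. If $\pi$ is surrounded by $t$ nested arches, the count becomes a polynomial $A_\pi(t)$; this was conjectured by Zuber~\cite{Zuber} and established in~\cite{CKLN,FZJ}.

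Fonseca and Nadeau~\cite{FN} found that these polynomials behave remarkably at $t=-p$, for $0<p<|\pi|$. They conjectured that $A_\pi(-p)$ is either zero or a product of two factors, one attached to the outer part of $\pi$ and one to the inner part, and they proved the vanishing for $p=1$. The general statement is the main theorem of Fonseca's article~\cite{F}, which contains the only earlier proof known to us. That proof introduces new multiple integrals and shows that they are polynomials, bounds their degrees, verifies a wheel condition, and computes their expansion through two recursions and a straightening algorithm.

\medskip

None of these steps is needed here. In the known integral formula for the solution $\Psi$ of the quantum Knizhnik--Zamolodchikov (qKZ) equation, each nested arch multiplies the integrand by a fractional linear function. The reciprocal of such a function is again fractional linear. Removing an arch is therefore the same as adding one with different spectral parameters, and we obtain
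\begin{equation}\label{eq:intro}
 A_\pi(-p)=\Psi_{(\pi)_p}(\underbrace{q^{-4},\dots,q^{-4}}_{p},\underbrace{1,\dots,1}_{2|\pi|},\underbrace{q^{4},\dots,q^{4}}_{p}),\qquad q=e^{2\pi\mathrm i/3}.
\end{equation}
After a rotation, the parameters outside the inner part of $\pi$ come in pairs $(x,q^2x)$. Each pair creates a small arch, so the inner part is cut off from the rest, and the theorem follows.

The tools are older than~\cite{F}. The relations satisfied by $\Psi$ and the integral formula are taken from Zinn-Justin and Di Francesco~\cite{ZJDF}, and the treatment of nested arches from Fonseca and Zinn-Justin~\cite{FZJ}. Exchanging parameters until a recursion applies is a standard technique, going back to~\cite{DFZJ}. From~\cite{F} we take only statements and definitions. What we believe to be new is the specialization~\eqref{eq:intro}, its use, and the bound on multiplicities which comes with it. The sum rules of~\cite{F} are a separate matter and are not discussed.

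\medskip

The article is organized as follows. Section~\ref{sec:defi} fixes the notation and Section~\ref{sec:results} states the results. Section~\ref{sec:multi} collects the known facts about $\Psi$. The decomposition formula is proved in Section~\ref{sec:deco}. Section~\ref{sec:mult}, on which that proof does not depend, treats the multiplicities, and Section~\ref{sec:further} lists two open problems.

\section{Definitions}\label{sec:defi}

\subsection{Matchings}

By a \emph{matching} $\pi$ of size $|\pi|=n$ we mean a partition of $\{1,\dots,2n\}$ into $n$ noncrossing pairs, called arches. We identify it with its parenthesis word, and with the sequence $a_1<\dots<a_n$ of its opening points. We write $\beta\gamma$ for the concatenation of two matchings, $()^\ell$ for $\ell$ consecutive small arches, and $(\pi)_t$ for $\pi$ surrounded by $t$ nested arches. Thus $()_n$ corresponds to the sequence $1,\dots,n$. The \emph{rotation} $r$ relabels each point $i$ as $i-1$, modulo $2n$.

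Let $\tau$ be a parameter, and consider formal linear combinations of symbols $\ket\pi$. For $1\le i<2n$, the operator $e_i$ multiplies $\ket\pi$ by $\tau$ if $\{i,i+1\}$ is an arch of $\pi$. Otherwise it replaces the arches $\{i,j\}$ and $\{i+1,k\}$ by $\{i,i+1\}$ and $\{j,k\}$.

\subsection{Nested arches and polynomials}

An FPL configuration of size $n$ is a subgraph of the $n\times n$ grid which has degree two at every vertex and uses every second external edge. Its paths define a matching of these $2n$ edges, and $A_\pi$ counts the configurations with matching $\pi$. The polynomial $A_\pi(t)$ is determined by $A_\pi(t)=A_{(\pi)_t}$ for integers $t\ge0$.

We work with the refinement $\psi_\pi(\tau,t)\in\mathbb Q[\tau,t]$, whose definition is recalled in~\eqref{eq:psi} below, and we put $\psi_\pi(\tau)=\psi_\pi(\tau,0)$. By~\cite{FZJ,CS} one has $\psi_\pi(1,t)=A_\pi(t)$.

\section{The results}\label{sec:results}

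\subsection{Values at negative integers}

Let $1\le p\le n=|\pi|$, and put $\hat\jmath=2n+1-j$. Call a point $j$ \emph{inner} if $p<j<\hat p$, and \emph{outer} otherwise.

\begin{defi}
The number of arches of $\pi$ joining an inner point to an outer point is denoted by $2m_p(\pi)$. When it is zero we write $\pi=\alpha\circ\beta$, where $\alpha$ is the matching of the $2p$ outer points and $\beta$ that of the inner points. Finally, $g_\alpha(\tau)=\psi_\alpha(\tau,-|\alpha|)$.
\end{defi}

\begin{thm}[{Fonseca~\cite[Theorem 2.4 and Section 4]{F}}]\label{thm:dec}
For every matching $\pi$ and every $1\le p<|\pi|$,
\[
 \psi_\pi(\tau,-p)=
 \begin{cases}
  g_\alpha(\tau)\,\psi_\beta(\tau)&\text{if }\pi=\alpha\circ\beta\text{ with }|\alpha|=p,\\
  0&\text{if }m_p(\pi)>0.
 \end{cases}
\]
\end{thm}

For instance, by~\cite[Section 4.2]{FZJ},
\[
 \psi_{()()}(\tau,t)=\tau(t+1),\qquad
 \psi_{()()()}(\tau,t)=\tfrac16\tau(t+1)\bigl(6+\tau^2(t+2)(2t+3)\bigr).
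\]
The second polynomial vanishes at $t=-1$, and at $t=-2$ it equals $-\tau=g_{()()}(\tau)\psi_{()}(\tau)$.

\subsection{Integer roots}

Conjecture 3.5 of~\cite{FN} asserts that the real roots of $A_\pi(t)$ are the integers $-p$, with multiplicities $m_p(\pi)$. Our method gives the divisibility contained in this conjecture.

\begin{thm}\label{thm:roots}
For every matching $\pi$, the polynomial $\psi_\pi(\tau,t)$ is divisible by
\[
 \prod_{p=1}^{|\pi|-1}(t+p)^{m_p(\pi)}.
\]
\end{thm}

\section{The multivariate Loop model}\label{sec:multi}

Everything in this section is known. We take $q$ to be a generic complex number and $\tau=-q-q^{-1}$. The two theorems above are polynomial in $\tau$, so generic values suffice. We abbreviate
\[
 \xi=q-q^{-1},\qquad [x,y]=qx-q^{-1}y,\qquad \Delta(x_1,\dots,x_m)=\prod_{i<j}[x_i,x_j].
\]

\subsection{The qKZ equation}

Let $z=(z_1,\dots,z_{2n})$, and let $\Psi(z)=\sum_{|\pi|=n}\Psi_\pi(z)\ket\pi$ be the polynomial solution of degree $n(n-1)$ of the level one qKZ equation, normalized by
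\begin{equation}\label{eq:base}
 \Psi_{()_n}(z)=\xi^{-n(n-1)}\Delta(z_1,\dots,z_n)\,\Delta(z_{n+1},\dots,z_{2n}).
\end{equation}
The size is read from the number of arguments, and $\Psi_\emptyset=1$. We use three properties, all stated in~\cite[Section 3.1]{ZJDF}.

\begin{itemize}
\item The \emph{exchange} relation: for $1\le i<2n$,
\begin{equation}\label{eq:exc}
 \Psi(\dots,z_{i+1},z_i,\dots)=\frac{[z_{i+1},z_i]+(z_{i+1}-z_i)e_i}{[z_i,z_{i+1}]}\,\Psi(\dots,z_i,z_{i+1},\dots).
\end{equation}
\item The \emph{rotation} relation:
\begin{equation}\label{eq:rot}
 \Psi_{r(\pi)}(z_2,\dots,z_{2n},q^6z_1)=q^{3(n-1)}\Psi_\pi(z_1,\dots,z_{2n}).
\end{equation}
\item The \emph{recursion}: with a constant $c_n$ depending only on $n$ and $q$,
\begin{equation}\label{eq:rec}
 \Psi(z_1,\dots,z_{2n-2},x,q^2x)=c_n\prod_{j=1}^{2n-2}(x-q^2z_j)\sum_{|\rho|=n-1}\Psi_\rho(z_1,\dots,z_{2n-2})\,\ket{\rho\,()}.
\end{equation}
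\end{itemize}

\subsection{The integral formula}

For a matching $a=(a_1,\dots,a_n)$ and a rational function $f$ regular at the $z_k$, put
\[
 I_a[f](z)=\oint\cdots\oint\prod_{i=1}^n\frac{f(w_i)\,dw_i}{2\pi\mathrm i}\,
 \frac{\prod_{i<j}(w_j-w_i)[w_i,w_j]}{\prod_{i}\bigl(\prod_{k\le a_i}(w_i-z_k)\prod_{k>a_i}[w_i,z_k]\bigr)},
\]
where the contours enclose the $z_k$ and no other pole. For generic $z$ this is the sum of the residues at $w_i=z_{k_i}$, where $k_i\le a_i$ and the $k_i$ are distinct. In particular $f$ enters only through the products $f(z_{k_1})\cdots f(z_{k_n})$.

By~\cite[Section 3.2 and Appendix A]{ZJDF} and~\cite[Lemmas 3 and 4]{FZJ}, there is a matrix $\C$, indexed by matchings of size $n$ and with entries in $\mathbb Z[\tau]$, with the following properties. Its diagonal entries are $1$, and $\C_{\pi,a}=0$ unless $a_i\le a_i(\pi)$ for all $i$. Moreover, for every integer $t\ge0$ and every list $Z$ of $2(n+t)$ variables,
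\begin{equation}\label{eq:basis}
 \Psi_{(\pi)_t}(Z)=\xi^{-(n+t)(n+t-1)}\Delta(Z)\sum_a\C_{\pi,a}\,I_{(a)_t}[1](Z).
\end{equation}
We set $J_\pi[f]=\sum_a\C_{\pi,a}I_a[f]$. For $\pi=()_n$ there is one term and one residue:
\begin{equation}\label{eq:Jbase}
 J_{()_n}[f](z)=\frac{f(z_1)\cdots f(z_n)}{\prod_{i\le n<j}[z_i,z_j]}.
\end{equation}

\begin{lemma}[{\cite[Section 4.2]{FZJ}}]\label{lem:nest}
For $y=(y_1,\dots,y_t)$ and $y'=(y'_1,\dots,y'_t)$, let
\[
 f_{y,y'}(w)=\prod_{k=1}^t\frac{[y_k,w]}{[w,y'_k]},\qquad
 \kappa=\xi^{-(n+t)(n+t-1)}\Delta(y)\,\Delta(z,y').
\]
Then $\Psi_{(\pi)_t}(y,z,y')=\kappa\,J_\pi[f_{y,y'}](z)$.
\end{lemma}

\begin{proof}
The sequence $(a)_t$ begins with $1,\dots,t$, so in~\eqref{eq:basis} the first $t$ residues must be taken at $y_1,\dots,y_t$. They contribute $\prod_{k,j}[y_k,z_j]^{-1}\prod_{k,l}[y_k,y'_l]^{-1}$, which turns $\Delta(y,z,y')$ into $\Delta(y)\Delta(z,y')$. Compared with $I_a[1](z)$, each remaining variable $w$ has the extra numerator $\prod_k(w-y_k)[y_k,w]$ and the extra denominator $\prod_k(w-y_k)[w,y'_k]$.
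\end{proof}

\subsection{The homogeneous limit}

Near $z=\mathbf 1=(1,\dots,1)$ the contours can be kept fixed, so $J_\pi[f]$ is regular there if $f$ is regular near $w=1$. The substitution $u=(w-1)/[w,1]$ of~\cite[Section 4.2]{FZJ} gives $[1,w]/[w,1]=1+\tau u$ and
\begin{equation}\label{eq:hom}
 \xi^{n^2}J_\pi[f](\mathbf 1)=\Lambda_\pi\Bigl(\prod_{i=1}^n f(w_i)\Bigr).
\end{equation}
Here $\Lambda_\pi$ is the linear form on power series $S(u_1,\dots,u_n)$ given by
\[
 \Lambda_\pi(S)=\sum_a\C_{\pi,a}\oint\cdots\oint\prod_{i}\frac{du_i}{2\pi\mathrm i\,u_i^{a_i}}\;S\,\prod_{i<j}(u_j-u_i)(1+\tau u_j+u_iu_j).
\]
It depends on only finitely many coefficients of $S$. As in~\cite{FN,F}, the polynomials of Section~\ref{sec:defi} are
\begin{equation}\label{eq:psi}
 \psi_\pi(\tau,t)=\Lambda_\pi\Bigl(\prod_{i=1}^n(1+\tau u_i)^t\Bigr).
\end{equation}
For integers $t\ge0$, Lemma~\ref{lem:nest} gives $\psi_\pi(\tau,t)=\Psi_{(\pi)_t}(\mathbf 1)$.

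\section{The decomposition formula}\label{sec:deco}

\subsection{The multivariate statement}

Let $1\le p\le n$ and $N=n-p$. Cut $z$ into $\zL=(z_1,\dots,z_p)$, the $2N$ inner variables $\zI$, and $\zR=(z_{\hat p},\dots,z_{\hat 1})$, and write $\zO=(\zL,\zR)$. Fonseca's functions~\cite[Section 4.2]{F} are
\[
 \Psi_{\pi,-p}(z)=D\,J_\pi[f_p](z),\qquad f_p(w)=\prod_{k=1}^p\frac{[w,z_{\hat k}]}{[z_k,w]},\qquad G_\alpha=\Psi_{\alpha,-|\alpha|},
\]
with the prefactor
\[
 D=\xi^{-(p-1)^2-N(N-1)}\,\Delta(\zI)\prod_{i\le p,\;j<\hat p}[z_i,z_j]\prod_{2\le i,j\le p}[z_i,z_{\hat\jmath}].
\]
We only need to regard them as rational functions, regular at $\mathbf 1$. At that point $D=\xi^{n^2}$ and $f_p=(1+\tau u)^{-p}$, so $\Psi_{\pi,-p}(\mathbf 1)=\psi_\pi(\tau,-p)$ by~\eqref{eq:hom} and~\eqref{eq:psi}. Theorem~\ref{thm:dec} is therefore the case $z=\mathbf 1$ of the next statement.

\begin{thm}[{Fonseca~\cite[Theorem 4.1 and Section 4.5]{F}}]\label{thm:multi}
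If $m_p(\pi)>0$, then $\Psi_{\pi,-p}(z)=0$. If $\pi=\alpha\circ\beta$ with $|\alpha|=p$, then
\[
 \Psi_{\pi,-p}(z)=G_\alpha(\zO)\,\Psi_\beta(\zI).
\]
\end{thm}

\subsection{Removing arches by adding them}

\begin{prop}\label{prop:spec}
There is a nonzero rational function $\mu(z)$, the same for all $\pi$ of size $n$, such that
\[
 \Psi_{\pi,-p}(z)=\mu(z)\,\Psi_{(\pi)_p}\bigl(q^{-4}\zR,\;z,\;q^4\zL\bigr).
\]
\end{prop}

\begin{proof}
We have $[q^{-4}x,w]=-q^{-2}[w,x]$ and $[w,q^4x]=-q^2[x,w]$. Hence
\begin{equation}\label{eq:flip}
 f_{y,y'}=q^{-4p}f_p\qquad\text{for }y=q^{-4}\zR,\quad y'=q^4\zL.
\end{equation}
Make this substitution in Lemma~\ref{lem:nest}. It is legitimate, and leaves $\kappa$ nonzero, because none of the factors $[z_j,y'_k]=q(z_j-q^2z_k)$ vanishes identically. So $\mu=q^{4pn}D/\kappa$.
\end{proof}

At $z=\mathbf 1$ one finds $\kappa=q^{4pn}\xi^{n^2}$ and $\mu=1$, which gives~\eqref{eq:intro}.

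\subsection{Paired parameters}

The case $k=0$ of the following lemma suffices for Theorem~\ref{thm:multi}. The general case, which costs nothing more, is used in Section~\ref{sec:mult}.

\begin{lemma}\label{lem:pairs}
Let $\zeta_1,\dots,\zeta_{2N}$, $v_1,\dots,v_k$ and $x_1,\dots,x_\ell$ be independent variables, with $k$ even. Let $X$ be a rearrangement of
\[
 X_0=(v_1,\dots,v_k,\;x_1,q^2x_1,\dots,x_\ell,q^2x_\ell)
\]
in which each $x_j$ still precedes $q^2x_j$. Call the last $k+2\ell$ points the \emph{block}.
\begin{enumerate}
\item If more than $k$ arches of $\sigma$ have exactly one end in the block, then $\Psi_\sigma(\zeta,X)=0$.
\item If $k=0$, then for $|\beta|=N$ and $|\gamma|=\ell$,
\[
 \Psi_{\beta\gamma}(\zeta,X)=\theta\,\Psi_\beta(\zeta)\,\Gamma_\gamma(X),
\]
where $\theta$ does not depend on $\beta$ or $\gamma$, and $\Gamma_\gamma(X)$ does not depend on $N$, $\zeta$ or $\beta$.
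\end{enumerate}
\end{lemma}

\begin{proof}
One can pass from $X_0$ to $X$ by adjacent transpositions, exchanging only entries whose relative order differs in the two lists. In particular $x_j$ is never exchanged with $q^2x_j$, so no denominator in~\eqref{eq:exc} vanishes. Thus $\Psi(\zeta,X)=R\,\Psi(\zeta,X_0)$, where $R$ is a polynomial in the operators $e_i$ acting inside the block, with coefficients depending only on $X$. Applying~\eqref{eq:rec} $\ell$ times, we get a scalar $\theta$ such that
\[
 \Psi(\zeta,X)=\theta\sum_\rho\Psi_\rho(\zeta,v)\;R\,\ket{\rho\,()^\ell}.
\]
At most $k$ arches of $\rho\,()^\ell$ leave the block, and an operator $e_i$ acting inside the block cannot increase this number. This proves (1). If $k=0$, then $R$ does not touch $\rho$, so (2) holds with $\Gamma_\gamma(X)$ equal to the coefficient of $\ket\gamma$ in $R\,\ket{()^\ell}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:multi}}

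Apply the rotation~\eqref{eq:rot} $2p$ times to Proposition~\ref{prop:spec}. This moves $q^{-4}\zR$ and $\zL$ to the right end and multiplies them by $q^6$. Writing $\tilde\pi=r^{2p}((\pi)_p)$, we obtain
\[
 \Psi_{\pi,-p}(z)=\mu'\,\Psi_{\tilde\pi}(\zI,X),\qquad X=\bigl(\zR,\;q^4\zL,\;q^2\zR,\;q^6\zL\bigr),
\]
with $\mu'$ independent of $\pi$. The list $X$ consists of the $2p$ pairs $(z_{\hat\jmath},q^2z_{\hat\jmath})$ and $(q^4z_j,q^6z_j)$, $1\le j\le p$, each in the order required by Lemma~\ref{lem:pairs}. So the lemma applies with $k=0$. The points outside the block are the inner points of $\pi$, hence exactly $2m_p(\pi)$ arches of $\tilde\pi$ leave the block.

If $m_p(\pi)>0$, part (1) gives $\Psi_{\pi,-p}(z)=0$.

If $\pi=\alpha\circ\beta$, then $\tilde\pi=\beta\tilde\alpha$ with $\tilde\alpha=r^{2p}((\alpha)_p)$, and part (2) gives
\[
 \Psi_{\alpha\circ\beta,-p}(z)=\mu'\theta\,\Gamma_{\tilde\alpha}(X)\,\Psi_\beta(\zI).
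\]
The case $n=p$ of this identity reads $G_\alpha(\zO)=\lambda_0\,\Gamma_{\tilde\alpha}(X)$, with $\lambda_0$ independent of $\alpha$. It remains to compare the scalars $\mu'\theta$ and $\lambda_0$, and one matching is enough for that. By~\eqref{eq:Jbase},
\[
 J_{()_n}[f_p](z)=\prod_{i\le p,\;j<\hat p}[z_i,z_j]^{-1}\prod_{p<i\le n<j<\hat p}[z_i,z_j]^{-1}.
\]
Multiplying by $D$ and using~\eqref{eq:base}, we find
\[
 \Psi_{()_n,-p}(z)=\Bigl(\xi^{-(p-1)^2}\prod_{2\le i,j\le p}[z_i,z_{\hat\jmath}]\Bigr)\Psi_{()_N}(\zI).
\]
The factor in parentheses is $G_{()_p}(\zO)$, as the case $n=p$ shows. So the theorem holds for $()_n=()_p\circ()_N$, with both sides nonzero. This forces $\mu'\theta=\lambda_0$, and the theorem holds for all $\alpha$ and $\beta$. \qed

\section{Multiplicity of the roots}\label{sec:mult}

We now prove Theorem~\ref{thm:roots}. Fix $1\le p<n$ and an integer $0\le s<m_p(\pi)$. We must show that the $s$-th derivative of $\psi_\pi(\tau,t)$ in $t$ vanishes at $t=-p$.

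Add $s$ more nested arches, carrying independent variables $y=(y_1,\dots,y_s)$ and $y'=(y'_1,\dots,y'_s)$. By Lemma~\ref{lem:nest} and~\eqref{eq:flip}, $J_\pi[f_p\,f_{y,y'}](z)$ is a multiple of
\[
 \Psi_{(\pi)_{p+s}}\bigl(y,\;q^{-4}\zR,\;z,\;q^4\zL,\;y'\bigr).
\]
After $2p+s$ rotations the arguments become $(\zI,X)$, where
\[
 X=\bigl(\zR,\;q^4\zL,\;y',\;q^6y,\;q^2\zR,\;q^6\zL\bigr).
\]
This block has $k=2s$ unpaired entries, while $2m_p(\pi)>2s$ arches leave it. By Lemma~\ref{lem:pairs}(1), $J_\pi[f_p\,f_{y,y'}](z)=0$.

Now let $z\to\mathbf 1$. In the variable $u$,
\[
 \frac{[y_j,w]}{[w,y'_j]}=\frac{[y_j,1]}{[1,y'_j]}\cdot\frac{1+b_ju}{1+b'_ju},\qquad
 b_j=\frac{q^{-2}-q^2y_j}{[y_j,1]},\quad b'_j=\frac{y'_j-1}{[1,y'_j]},
\]
and $b_j$, $b'_j$ are nonconstant functions of $y_j$, $y'_j$. Put $E=\prod_i(1+\tau u_i)^{-p}$. Then~\eqref{eq:hom} gives
\[
 \Lambda_\pi\Bigl(E\prod_{j=1}^s\prod_{i=1}^n\frac{1+b_ju_i}{1+b'_ju_i}\Bigr)=0
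\]
for generic $b$ and $b'$. The left side is a polynomial in $b$ and $b'$, so it vanishes identically. Differentiate once in each $b_j$, and then set $b'=b$:
\[
 \Lambda_\pi\Bigl(E\prod_{j=1}^s\sum_{i=1}^n\frac{u_i}{1+b_ju_i}\Bigr)=0.
\]
Integrating each $b_j$ from $0$ to $\tau$ yields
\[
 \Lambda_\pi\Bigl(E\,\Bigl(\sum_{i=1}^n\log(1+\tau u_i)\Bigr)^{s}\Bigr)=0.
\]
By~\eqref{eq:psi}, the left side is $\partial_t^s\psi_\pi(\tau,t)$ at $t=-p$. \qed

\section{Further questions}\label{sec:further}

\subsection{The remaining roots}

Theorem~\ref{thm:roots} is a lower bound on the multiplicities. To complete Conjecture 3.5 of~\cite{FN}, one would have to show that the quotient of $A_\pi(t)$ by $\prod_p(t+p)^{m_p(\pi)}$ has no real root. Our argument says nothing about this.

\subsection{Combinatorial reciprocity}

Both~\cite{FN} and~\cite{F} ask what the integers $|g_\alpha(1)|$ count. Section~\ref{sec:deco} shows that, up to a factor independent of $\alpha$, $G_\alpha$ is a coefficient in an explicit product of exchange operators applied to $\ket{()^{2p}}$. It is thus a weighted sum over loop configurations in a finite domain. Some of the weights have poles at $z=\mathbf 1$, and it would be interesting to find a version of this sum without cancellations.

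\end{document}
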